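# The BEF Symplectic Form at All Orders: Non-local Currents and Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ali and Stettinger showed that the symplectic form of Bernardes, Erler and Fırat (BEF) agrees with the Barnich–Brandt form when the equations of motion are of second order. We extend this result in two directions. First, we show that the Barnich–Brandt current is a flux along straight segments and that the associated surface charge is a flux through triangles. Both then extend to non-local theories of finite range, and the integrated current is the BEF form. Second, we treat equations of any order $2m$ with a spatial boundary. The two forms agree whenever the field is fixed at the boundary together with its normal derivatives up to order $m-2$. If the leading normal symbol is definite and the boundary conditions are self-adjoint and well posed, this condition is also necessary, and we classify all boundary conditions for which the BEF form is conserved.

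An explicit example disproves the conjecture that admissible boundary conditions remove the higher derivatives of the sigmoid. We also derive from the full action a boundary completion of the BEF form. It is closed and conserved in local and non-local theories, and in local ones it equals the covariant phase space form.

## 1 Introduction

The phase space of a field theory can be described as its space of classical solutions. For a local Lagrangian, the symplectic form on this space is the flux of a conserved current through a Cauchy surface. Barnich and Brandt [1, 2] singled out a current that depends only on the equations of motion, using Anderson's homotopy operator [3]. Their construction is a sum over numbers of derivatives, so as it stands it does not apply to non-local theories.

Bernardes, Erler and Fırat [4] avoided this difficulty by replacing the Cauchy surface with a sigmoid, a function $\sigma$ that rises from $0$ in the past to $1$ in the future. Their symplectic form is built from the commutator of $\sigma$ with the kinetic operator. Conserved charges and Poisson brackets have since been constructed in this framework [5, 6], and boundary terms and observables have been studied in string field theory [7, 8]. Spatial boundaries are treated in [4, 5] through examples, where the formula gives the expected corner terms.

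Ali and Stettinger [9] derived the BEF form from a Lagrangian and compared it with the Barnich–Brandt form. They proved equality for second order equations. At higher finite order they found that the two differ by a corner term containing derivatives of $\sigma$. They proposed that the BEF form is an infinite-derivative completion of the Barnich–Brandt construction. They also conjectured that admissible boundary conditions must eliminate the corner terms with more than one derivative of $\sigma$.

In this paper we prove a precise version of the proposal and disprove the conjecture. In place of the conjecture we obtain a classification. For a single field with a non-characteristic boundary and equations of order $2m$, it reads as follows. The BEF form equals the Barnich–Brandt form exactly when the boundary conditions include

$$\delta\phi=\partial_n\delta\phi=\dots=\partial_n^{m-2}\delta\phi=0 .$$

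It is conserved exactly when, in addition, the last boundary condition is a pointwise relation between $\partial_n^{m-1}\delta\phi$ and its conjugate momentum. For $m=1$ the displayed condition is empty, and we recover the theorem of [9].

Several of our tools have a history. Fluxes along straight segments go back to Irving and Kirkwood [10] and Noll [11], and a uniqueness argument for them in statistical mechanics appears in [12]. Heredia and Llosa [13] used such segments to construct Noether currents from non-local Lagrangian densities. Bakker and Scheel [14] constructed presymplectic forms for non-local equations in one variable. Currents attached to triples of points are familiar from lattice systems [15]. Our contribution on this side is to identify these geometric objects with the Barnich–Brandt forms at every order.

Section 2 fixes conventions. Section 3 constructs the non-local current and surface charge. Section 4 contains the classification of boundary conditions, and Section 5 derives the completed form from the action. Section 6 gives examples and Section 7 concludes.

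## 2 Review

### 2.1 The kinetic operator

We consider real bosonic fields $\phi^i$, $i=1,\dots,n$, with equations of motion $E_i=0$. We work in fixed Cartesian coordinates $x^a$, with time $t=x^0$, and suppress contracted field indices. Variations are denoted by $u,v,w$, and $(\alpha\wedge\beta)(u,v)=\alpha(u)\beta(v)-\alpha(v)\beta(u)$. The kinetic operator around $\phi$ is defined by

$$\delta E=-Q\,\delta\phi,\qquad Q_{ij}(x,y)=Q_{ji}(y,x).$$

In the $L_\infty$ formulation, it is the restriction of $Q_\phi$ to grade zero.

We say that an operator has *finite range* if it acts continuously on smooth fields and its kernel is supported in $|x-y|\le\ell$ for some $\ell$. Differential operators have $\ell=0$. Integrals of kernels denote distributional pairings.

### 2.2 The BEF symplectic form

A sigmoid is a smooth function with $\sigma=0$ for $t\le t_-$ and $\sigma=1$ for $t\ge t_+$. As in [4, 9], it may depend on space and need not be monotone. Thus $\sigma+f$ is a sigmoid whenever $f$ has compact support. The BEF form is

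$$\Omega^{BEF}_\sigma(u,v)=-\frac12\int\big(u\,[Q,\sigma]v-v\,[Q,\sigma]u\big).\tag{1}$$

We call it *conserved* if its value on linearized solutions does not depend on $\sigma$.

### 2.3 The Barnich–Brandt construction

For a local function $T$, the higher Euler operators are the symmetric tensors defined by

$$\frac{\delta}{\delta\phi}\int fT=\sum_J(-1)^{|J|}\,\partial_Jf\,\frac{\delta T}{\delta\phi_{,J}},\tag{2}$$

where $f$ is arbitrary and $J$ runs over tuples of indices. On densities $T$ and currents $T^a$, Anderson's operator reads [2, 3]

$$(\mathcal I_vT)^a=\sum_J\partial_J\Big(v\frac{\delta T}{\delta\phi_{,Ja}}\Big),\qquad
(\mathcal I_vT)^{ab}=\sum_J\frac{|J|+1}{|J|+2}\,\partial_J\Big(v\frac{\delta T^a}{\delta\phi_{,Jb}}-v\frac{\delta T^b}{\delta\phi_{,Ja}}\Big).\tag{3}$$

The Barnich–Brandt current and the corresponding two-form are

$$\omega^a(u,v)=\tfrac12\big(\mathcal I_v(uE)^a-\mathcal I_u(vE)^a\big),\qquad
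\Omega^{BB}_\sigma=\int\partial_a\sigma\,\omega^a .\tag{4}$$

The sign is that of [9], so that

$$\partial_a\omega^a(u,v)=v\,Qu-u\,Qv.\tag{5}$$

If $\delta_\lambda\phi=R\lambda$ is a gauge symmetry, the weakly vanishing Noether current and the surface charge density are

$$S^a_\lambda=\mathcal I_\lambda(E\,R\lambda)^a,\qquad k^{ab}_\lambda(u)=(\mathcal I_uS_\lambda)^{ab}.\tag{6}$$

In the first formula the homotopy acts on $\lambda$ instead of $\phi$.

## 3 Relation between $\Omega^{BEF}$ and $\Omega^{BB}$ in non-local theories

In this section spacetime is $\mathbb R^d$. When we integrate against $\partial_a\sigma$, the variations are taken to have compact spatial support in every finite time interval.

### 3.1 Anderson's operator and straight lines

Let $[x,y]$ be the oriented segment from $x$ to $y$. The Poincaré homotopy centered at $x$ acts on one-forms $\alpha$ and two-forms $\beta$ by

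$$(h_x\alpha)(y)=\int_{[x,y]}\alpha,\qquad (h_x\beta)_a(y)=\int_0^1ds\;s\,(y-x)^b\beta_{ba}\big(x+s(y-x)\big).$$

**Lemma 1.** *For compactly supported $\alpha$ and $\beta$,*

$$\begin{aligned}
\int\alpha_a(\mathcal I_vT)^a&=-\int dx\;v(x)\frac{\delta}{\delta\phi(x)}\int(h_x\alpha)\,T,\\
\frac12\int\beta_{ab}(\mathcal I_vT)^{ab}&=\int dx\;v(x)\frac{\delta}{\delta\phi(x)}\int(h_x\beta)_a\,T^a .
\end{aligned}\tag{7}$$

*Proof.* Both $h_x\alpha$ and $h_x\beta$ vanish at $y=x$. Taylor expanding and integrating over $s$ gives their derivatives at that point:

$$\partial_{Jb}(h_x\alpha)=\partial_{(J}\alpha_{b)},\qquad \partial_{Jb}(h_x\beta)_a=\frac{|J|+1}{|J|+2}\,\partial_{(J}\beta_{b)a}.$$

Insert these into (2) and integrate $\partial_J$ by parts. The result is (3). $\square$

The right hand sides of (7) make no reference to the number of derivatives in $T$. This is what allows the passage to non-local theories.

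### 3.2 The symplectic current

**Theorem 1.** *In every finite-derivative theory, the Barnich–Brandt current satisfies*

$$\int\alpha_a\,\omega^a(u,v)=-\iint dx\,dy\;u(x)Q(x,y)v(y)\int_{[x,y]}\alpha .\tag{8}$$

*For any $Q$ of finite range, (8) defines an antisymmetric distributional current that obeys (5) and*

$$-\tfrac12\big(u[Q,\sigma]v-v[Q,\sigma]u\big)=\partial_a\sigma\,\omega^a+\partial_aX^a,\tag{9}$$

*where $X^a=\frac12\big(\omega^a(\sigma u,v)+\omega^a(u,\sigma v)\big)-\sigma\,\omega^a(u,v)$. In particular, without a spatial boundary, $\Omega^{BEF}_\sigma=\Omega^{BB}_\sigma$ off shell.*

For finite-derivative theories, (9) is the relation found in Section 4.4 of [9].

*Proof.* Apply (7) to $T=uE$ and use $\delta E(y)/\delta\phi(x)=-Q(y,x)$. After exchanging the names of $x$ and $y$, we find that $\int\alpha_a\,\mathcal I_v(uE)^a$ is the right hand side of (8). That expression is antisymmetric in $u$ and $v$, because $Q$ is symmetric and the line integral is odd under $x\leftrightarrow y$. Hence it equals $\int\alpha_a\omega^a$.

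Now let $Q$ have finite range. Segments of length at most $\ell$ that meet the support of $\alpha$ form a compact set, so (8) defines a distribution. For $\alpha=df$ the line integral is $f(y)-f(x)$, and therefore

$$\int\partial_af\,\omega^a=-\int u[Q,f]v=-\int f\,(vQu-uQv).$$

This is (5). Applying (5) to the three terms of $X^a$ gives

$$\partial_aX^a=\tfrac12\big(v[Q,\sigma]u-u[Q,\sigma]v\big)-\partial_a\sigma\,\omega^a,$$

which is (9). $\square$

A change of variables in (8) gives the current at a point:

$$\omega^a(z)=-\int_0^1ds\int d\xi\;\xi^a\,u(x)Q(x,y)v(y),\qquad x=z-s\xi,\quad y=z+(1-s)\xi .\tag{10}$$

The corner term $X^a(z)$ is given by the same integral with the extra factor

$$D=\tfrac12\big(\sigma(x)+\sigma(y)\big)-\sigma(z).\tag{11}$$

### 3.3 Uniqueness and the derivative expansion

Two further properties show that (8) is the natural extension of the Barnich–Brandt current.

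*Uniqueness.* Suppose we replace $\int_{[x,y]}\alpha$ by some $\Psi_\alpha(x,y)$ that is smooth in $(x,y)$, and linear and continuous in $\alpha\in C^\infty$. We require $\Psi_{df}=f(y)-f(x)$, the property that produced (5). We also require $\Psi_{g^*\alpha}(x,y)=\Psi_\alpha(gx,gy)$ for invertible affine maps $g$. Then $\Psi_\alpha(x,y)=\int_{[x,y]}\alpha$.

To see this for $x\ne y$, let $g_\epsilon$ fix the line through $x$ and $y$ pointwise and scale the transverse directions by $\epsilon$. Then $\Psi_\alpha(x,y)=\Psi_{g_\epsilon^*\alpha}(x,y)$, which tends to $\Psi_{g_0^*\alpha}(x,y)$ as $\epsilon\to0$. The form $g_0^*\alpha$ is pulled back from a line, so it equals $df$ with $f(y)-f(x)=\int_{[x,y]}\alpha$. The case $x=y$ follows by continuity.

*Convergence.* Suppose that $Q(c-\xi/2,\,c+\xi/2)$ is a finite sum of terms $g(c)\mu(\xi)$. Here $g$ is an entire function and $\mu$ is a compactly supported matrix distribution with $\mu(-\xi)=\mu(\xi)^T$. The derivative expansion to order $N$ replaces $\langle\mu,\psi\rangle$ by $\langle\mu,\psi_N\rangle$, where $\psi_N$ is the Taylor polynomial of $\psi$ at $0$. This defines a symmetric differential operator.

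For entire $u$ and $v$, the Barnich–Brandt currents of these operators converge pointwise to (10) as $N\to\infty$. Indeed, each term of (10) is the pairing of $\mu$ with

$$\psi(\xi)=-\xi^a\int_0^1ds\;g\big(z+(\tfrac12-s)\xi\big)\,u(z-s\xi)\otimes v\big(z+(1-s)\xi\big).$$

This function is entire, so $\psi_N\to\psi$ with all derivatives on the support of $\mu$.

### 3.4 Surface charges

Let $\phi$ be a solution and let the gauge generator $R$ have finite range. Varying the Noether identity $R^\dagger E=0$ gives $QR=0$. We write $[x,y,z]$ for the oriented triangle with boundary $[x,y]+[y,z]+[z,x]$.

**Theorem 2.** *In every finite-derivative gauge theory, the surface charge density (6) on a solution satisfies*

$$\frac12\int\beta_{ab}\,k^{ab}_\lambda(u)=-\iiint dx\,dy\,dz\;u(x)Q(x,y)R(y,z)\lambda(z)\int_{[x,y,z]}\beta .\tag{12}$$

*In any theory of finite range, the density defined by (12) obeys*

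$$\omega^a(u,R\lambda)=\partial_bk^{ab}_\lambda(u)\qquad\text{whenever }Qu=0.\tag{13}$$

*Proof.* The first formula of (7), applied with respect to $\lambda$, gives

$$\int\alpha_aS^a_\lambda=\iint dy\,dz\;E(y)R(y,z)\lambda(z)\int_{[y,z]}\alpha .$$

Insert this into the second formula of (7). Since $E=0$, only the variation of $E$ contributes. The triangle is the cone over $[y,z]$ with vertex $x$, so $\int_{[y,z]}h_x\beta=\int_{[x,y,z]}\beta$. This proves (12).

For (13), take $\beta=d\alpha$. The left hand side of (12) becomes $\int\alpha_a\partial_bk^{ab}_\lambda$. On the right, Stokes' theorem produces three edges:

- The edge $[y,z]$ does not depend on $x$, so its contribution contains $Qu=0$.
- The edge $[z,x]$ does not depend on $y$, so its contribution contains $QR=0$.
- The edge $[x,y]$ gives $\int\alpha_a\omega^a(u,R\lambda)$ by (8). $\square$

If $R\lambda=0$, the density $k_\lambda$ is closed. Each such gauge parameter therefore gives a Gauss law for linearized solutions, also in the non-local case.

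## 4 Adding a spatial boundary

We now take $M=\mathbb R\times\Sigma$, where $\Sigma\subset\mathbb R^{d-1}$ is a compact domain with smooth boundary. We write $\Gamma=\mathbb R\times\partial\Sigma$, with outward normal $n_a$. The operator $Q$ is a differential operator of order at most $2m$ with smooth coefficients. The integrals (1) and (4) run over $M$, so (9) gives

$$\Omega^{BEF}_\sigma=\Omega^{BB}_\sigma+\int_\Gamma n_aX^a.\tag{14}$$

### 4.1 Admissible boundary conditions

Let $r$ be the distance to $\partial\Sigma$, and let $y$ denote a point of $\Gamma$. We expand $u\sim\sum_ju_j(y)\,r^j$ and set $N=2m-1$. Let $A(y)$ be the coefficient of $\partial_r^{2m}$ in $Q$ on $\Gamma$. It is a symmetric matrix.

If $u$ or $v$ has compact support, integration by parts gives the Green form

$$G(u,v):=\int_M(uQv-vQu)=\sum_{j+k\le N}\int_\Gamma u_j\,G_{jk}\,v_k .\tag{15}$$

A term of $Q$ with $i$ normal derivatives has at most $2m-i$ tangential ones, and it contributes only to $j+k\le i-1$. Hence $G_{jk}$ is a tangential differential operator of order at most $N-j-k$. The top terms come from $A\,\partial_r^{2m}$ alone:

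$$G_{jk}=(-1)^{j+1}\,j!\,k!\,A\qquad\text{for }j+k=N.\tag{16}$$

Let $\mathcal B$ be the space of smooth variations that obey the linearized boundary conditions. By a *solution* we now mean $u\in\mathcal B$ with $Qu=0$. We call $\mathcal B$ *admissible* if it has the following two properties.

- **(A1) Self-adjointness.** A smooth $v$ lies in $\mathcal B$ if and only if $G(u,v)=0$ for all compactly supported $u\in\mathcal B$.
- **(A2) Well-posedness.** The coefficient of $\partial_t^{2m}$ in $Q$ is invertible. For every $t_0$ and every smooth source $\rho$ vanishing to infinite order on $\Gamma$, there is $w\in\mathcal B$ with $Qw=\rho$ and zero Cauchy data at $t_0$.

Condition (A1) says that no flux leaves $M$ and that no superfluous condition has been imposed. It implies that membership in $\mathcal B$ depends only on $u_0,\dots,u_N$. The boundary conditions may contain tangential derivatives of any order.

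For variations of order $O(r^{m-1})$, define

$$q=u_{m-1},\qquad p=\gamma Au_m+\tfrac12Kq,\tag{17}$$

where $\gamma=(-1)^m\,m!\,(m-1)!$ and $K=G_{m-1,m-1}$. The operator $K$ has order at most one, and it is skew-adjoint because $G$ is antisymmetric. On such variations, (15) and (16) reduce to

$$G(u,v)=\int_\Gamma(q_up_v-p_uq_v).\tag{18}$$

We say that the remaining boundary condition is *algebraic* if there are subspaces $\Lambda_y\subset\mathbb R^{2n}$ such that

$$\mathcal B=\{u=O(r^{m-1})\;:\;(q,p)(y)\in\Lambda_y\text{ for all }y\}.$$

The Dirichlet condition $q=0$ and the Robin condition $p=\kappa(y)q$ are examples.

**Theorem 3.**

**(a)** *In any theory of order at most $2m$, gauge theories included, $\Omega^{BEF}_\sigma(u,v)=\Omega^{BB}_\sigma(u,v)$ for all sigmoids whenever $u,v=O(r^{m-1})$.*

*Assume now that $A$ is definite at each point of $\Gamma$ and that $\mathcal B$ is admissible.*

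**(b)** *The two forms agree on solutions for all sigmoids if and only if every $u\in\mathcal B$ is $O(r^{m-1})$. If this fails, $\Omega^{BEF}$ takes different values, on some pair of solutions, for two sigmoids that coincide on $\Gamma$.*

**(c)** *$\Omega^{BEF}$ is conserved if and only if every $u\in\mathcal B$ is $O(r^{m-1})$ and the remaining boundary condition is algebraic.*

For a single field, definiteness just means that $\Gamma$ is non-characteristic. The rest of this section proves the theorem.

### 4.2 Vanishing of the corner term

Write $Q=\sum_{|J|\le2m}Q^J\partial_J$. By (10) and (11),

$$X^a(z)=-\int_0^1ds\sum_{|J|\le2m}\partial_\xi^J\Big[\xi^a\,D\;u(z-s\xi)\,Q^J(z-s\xi)\,v\big(z+(1-s)\xi\big)\Big]_{\xi=0}.$$

This depends only on derivatives at $z$, so any smooth extension beyond $\Gamma$ can be used. We have $D=(\frac12-s)\,\xi^b\partial_b\sigma+O(\xi^2)$.

Let $z\in\Gamma$ and $u,v=O(r^{m-1})$. The bracket then vanishes to order $1+1+2(m-1)=2m$ in $\xi$, so only its leading term can contribute. The $s$-dependence of that term gives the factor

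$$\int_0^1ds\;\big(\tfrac12-s\big)\,s^{m-1}(1-s)^{m-1}=0 .$$

Hence $X^a=0$ on $\Gamma$, and (a) follows from (14).

### 4.3 Changing the sigmoid

Both forms are linear in $\sigma$. Under $\sigma\to\sigma+f$, with $f$ compactly supported in $M$, they change by

$$\begin{aligned}
\Omega^{BEF}_f(u,v)&=-\tfrac12F_f(u,v)+\int_Mf\,(uQv-vQu),\\
\Omega^{BB}_f(u,v)&=\int_\Gamma f\,n_a\omega^a+\int_Mf\,(uQv-vQu),
\end{aligned}\tag{19}$$

where

$$F_f(u,v)=G(u,fv)+G(fu,v).$$

The first line follows by expanding the commutators in (1), and the second follows from (5).

Let $f_l$ be the Taylor coefficients of $f$ in $r$. Integrating tangential derivatives off them gives

$$F_f(u,v)=\sum_{l=0}^N\int_\Gamma f_l\,\Phi_l(u,v).$$

The value of $\Phi_l(u,v)$ at a point depends only on $u_0,\dots,u_N$, $v_0,\dots,v_N$ and their tangential derivatives at that point. Conservation means that all $\Phi_l$ vanish on solutions. The next lemma removes the restriction to solutions.

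**Lemma 2.** *If $\Phi_l$ vanishes on all pairs of solutions, it vanishes on all pairs in $\mathcal B$.*

*Proof.* Fix $u\in\mathcal B$ and a point of $\Gamma$ at time $t_0$. It suffices to find a solution whose coefficients of order at most $N$ have the same Taylor series at this point as those of $u$.

Since $A$ is invertible, the equation $Q\tilde u=0$ determines recursively all Taylor coefficients of $\tilde u$ in $r$ from $\tilde u_j=u_j$, $j\le N$. By Borel's lemma there is a smooth $\tilde u$ with these coefficients. It lies in $\mathcal B$, and $\rho=Q\tilde u$ vanishes to infinite order on $\Gamma$.

Let $w$ be given by (A2). The equation $Qw=\rho$ expresses each time derivative of $w$ at $t_0$ linearly in terms of derivatives of $\rho$ at $t_0$. Therefore all derivatives of $w$ vanish on $\{t_0\}\times\partial\Sigma$, and $\tilde u-w$ is the required solution. $\square$

### 4.4 Necessity of the Dirichlet conditions

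Suppose that $\Omega^{BEF}=\Omega^{BB}$ on solutions for all sigmoids, or merely that $\Omega^{BEF}$ on solutions depends on $\sigma$ only through $\sigma|_\Gamma$. In either case, (19) and Lemma 2 give

$$F_f(u,v)=0\qquad\text{for all }u,v\in\mathcal B\text{ and all }f\text{ with }f|_\Gamma=0.\tag{20}$$

We show that (20) forces $u=O(r^{m-1})$ for all $u\in\mathcal B$. Together with (a), this proves (b).

We first need the leading term of $F_f$. Let $u=O(r^j)$ and $v=O(r^k)$, and let $f=g(y)\,r^l$ near $\Gamma$. If $j+k+l>N$, then $F_f(u,v)=0$. If $j+k+l=N$, then (16) gives

$$F_f(u,v)=c_{jk}\int_\Gamma g\,u_jAv_k,\qquad c_{jk}=(-1)^{j+1}\Big[j!\,(k+l)!+(-1)^l\,(j+l)!\,k!\Big].\tag{21}$$

The constant $c_{jk}$ is non-zero when $l$ is even. For $l=1$ it equals $(-1)^{j+1}j!\,k!\,(k-j)$, which is non-zero when $k\neq j$.

Now take $u\in\mathcal B$ with $u=O(r^j)$ and $j\le m-2$. Choose $f=g\,r^l$ with $l=2m-2-2j$, which is even and positive. For arbitrary smooth $v$, tangential integration by parts and (21) give

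$$F_f(u,v)=\sum_{k\le j+1}\int_\Gamma \eta_k\,v_k,\qquad \eta_{j+1}=c_{j,j+1}\,g\,Au_j,$$

with smooth, compactly supported $\eta_k$.

We look for $w$ such that $G(w,v)=F_f(u,v)$ for all $v$. By (15) and (16), the coefficient of $v_k$ in $G(w,v)$ is a non-zero multiple of $Aw_{N-k}$ plus tangential operators acting on the $w_i$ with $i<N-k$. This triangular system can be solved for $w_0,w_1,\dots,w_N$ in turn. It yields a compactly supported $w$ with

$$w=O(r^{k_*}),\qquad w_{k_*}=c\,g\,u_j,\qquad k_*=2m-2-j,\quad c\ne0 .$$

By (20), $G(w,v)=0$ for all $v\in\mathcal B$. Hence $w\in\mathcal B$ by (A1).

We may therefore apply (20) again, now to the pair $(u,w)$ and the function $g\,r$. Since $j+k_*+1=N$ and $k_*\ne j$, equation (21) gives

$$\int_\Gamma g^2\,u_jAu_j=0 .$$

As $g$ is arbitrary and $A$ is definite, $u_j=0$. Starting from $j=0$, we obtain $u_0=\dots=u_{m-2}=0$.

### 4.5 Conservation

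If $\Omega^{BEF}$ is conserved, then by (b) all elements of $\mathcal B$ are $O(r^{m-1})$. We assume this from now on. Multiplication by $f$ acts on the variables (17) as

$$q\mapsto f_0\,q,\qquad p\mapsto f_0\,p+Zq,\qquad Z=\gamma f_1A+\tfrac12[K,f_0].\tag{22}$$

Since $K$ is skew-adjoint and of order at most one, $Z$ is multiplication by a symmetric matrix. It cancels between the two terms of $F_f$, and (18) gives

$$F_f(u,v)=2\int_\Gamma f_0\,(q_up_v-p_uq_v).$$

By Lemma 2, conservation is thus equivalent to

$$q_up_v=p_uq_v\quad\text{at every point of }\Gamma,\text{ for all }u,v\in\mathcal B.\tag{23}$$

Suppose (23) holds, and let $\Lambda_y$ be the set of values of $(q,p)(y)$ on $\mathcal B$. Any $w=O(r^{m-1})$ with values in the $\Lambda_y$ is $G$-orthogonal to $\mathcal B$, so it lies in $\mathcal B$ by (A1). The condition is therefore algebraic.

Conversely, suppose the condition is algebraic. For $u\in\mathcal B$ and compactly supported $g$, there is a compactly supported element of $\mathcal B$ with data $(gq_u,gp_u)$. Pairing it with $v\in\mathcal B$ in (18) and varying $g$ gives (23). This completes the proof of Theorem 3. $\square$

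## 5 Relation to the covariant phase space formalism

The form (1) can fail to be conserved because the bulk operator $Q$ omits the boundary part of the Hessian. In [5] it is assumed that the $L_\infty$ products have been defined at the boundary so as to be cyclic, and a framework for boundary terms of this kind is given in [16]. Here we use the Hessian of the full action directly, which also covers non-local theories with a boundary.

Let the fields range over $\phi_0+\mathcal V$, where $\mathcal V$ is a space of smooth fields on $M$ that is closed under multiplication by functions. Dirichlet conditions can be built into $\mathcal V$. The other boundary conditions arise as equations of motion.

The action $S$ includes its boundary terms. We assume that its first three derivatives $S'$, $H=S''$ and $S'''$ exist and are symmetric whenever one argument has compact support. We also assume that they vanish when the supports of two arguments are separated by a time greater than $\ell$. A linearized solution is a $v\in\mathcal V$ with $H(w,v)=0$ for all compactly supported $w\in\mathcal V$.

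Following [4], let $\tau(t)$ have compact support and equal $1$ near $[t_--\ell,\,t_++\ell]$. Define

$$\Omega^{tot}_\sigma(u,v)=H(\tau u,\sigma\tau v)-H(\sigma\tau u,\tau v).\tag{24}$$

For a local action $S=\int_ML+\int_\Gamma l$, we compare this with the covariant phase space form of [17, 18]. To define the latter, write

$$\delta L=E\,\delta\phi+\partial_a\theta^a,\qquad (n_a\theta^a+\delta l)|_\Gamma=e(\delta\phi)+\partial_\mu C^\mu .$$

Here $\mu$ is tangent to $\Gamma$, and $e(w)$ contains no tangential derivatives of $w$. The covariant phase space form is $\Omega_t=\delta\Theta_t$, with $\Theta_t=\int_{\Sigma_t}\theta^t+\int_{\partial\Sigma_t}C^t$.

**Theorem 4.**

**(a)** *$\Omega^{tot}_\sigma$ is independent of $\tau$ and is $\delta$-exact off shell.*

**(b)** *On linearized solutions it is independent of $\sigma$. It vanishes on a gauge transformation $R\lambda$, with $R$ of finite range, if $R(\chi\lambda)$ is a linearized solution for every function $\chi(t)$.*

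**(c)** *For a local action it equals $\Omega_t$ on linearized solutions.*

**(d)** *If the resulting boundary conditions are admissible and $A$ is definite, then $\Omega^{BEF}_\sigma=\Omega_t$ on solutions for all sigmoids exactly in the case described by Theorem 3(c).*

*Proof.* (a) The expression $H(u,\sigma v)-H(\sigma u,v)$ vanishes if $u$ or $v$ is supported in $t<t_--\ell$. It is unchanged under $\sigma\to\sigma-1$, so it also vanishes if $u$ or $v$ is supported in $t>t_++\ell$. The cutoffs on $u$ and $v$ can therefore be changed freely and independently.

The same argument applied to $S'''$ shows that (24) is unchanged when the background $\phi$ is replaced by $\phi_\tau=\phi_0+\tau(\phi-\phi_0)$. Thus $\Omega^{tot}_\sigma=\delta\vartheta$, where

$$\vartheta(v)=S'_{\phi_\tau}(\sigma\tau v).$$

(b) Under $\sigma\to\sigma+f$ the form changes by $H(u,fv)-H(fu,v)$, which vanishes on linearized solutions. For the second claim, choose $\chi$ to vanish in the far past and to equal $1$ from a time well before $t_-$. We may replace $R\lambda$ by $R(\chi\lambda)$ in (24). Moving $\sigma$ into the far past then gives zero.

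(c) Set $\mathcal E_t(w)=\int_{\Sigma_t}Ew+\int_{\partial\Sigma_t}e(w)$. By the definitions above,

$$\delta\Big(\int_{\Sigma_t}L+\int_{\partial\Sigma_t}l\Big)=\mathcal E_t+\frac{d\Theta_t}{dt}.$$

Applying $\delta$ again gives, for all $u,w\in\mathcal V$,

$$\frac{d}{dt}\Omega_t(u,w)=\delta_w\mathcal E_t(u)-\delta_u\mathcal E_t(w).$$

If $u$ is a linearized solution, $\delta_u\mathcal E_t$ vanishes on $\mathcal V$ at each time, because $\mathcal E_t(\chi w)=\chi(t)\,\mathcal E_t(w)$. Take $w=\sigma v$, with $v$ another linearized solution, and integrate over time. The integrand is supported in $[t_-,t_+]$, so

$$\Omega_t(u,v)=\int dt'\;\delta_{\sigma v}\mathcal E_{t'}(u)=H(\tau u,\sigma v).$$

Enlarging the cutoff on $v$ in (24) gives $H(\tau u,\sigma v)-H(\sigma\tau u,v)$, and the last term vanishes.

(d) Equality for all sigmoids implies conservation, so the condition is necessary. Conversely, assume the conditions of Theorem 3(c). For $v\in\mathcal B$ and compactly supported $w\in\mathcal V$ we have $H(w,v)=-\int_MwQv$. For all $u,v\in\mathcal B$, on or off shell, it follows that

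$$\Omega^{tot}_f(u,v)=\int_Mf\,(uQv-vQu)=\Omega_f^{BEF}(u,v),$$

where we used (19) and $F_f=0$. So $\Omega^{tot}_\sigma-\Omega^{BEF}_\sigma$ is independent of $\sigma$ on all of $\mathcal B$.

With $\chi$ as in (b), add to $\chi v$ a term of order $r^m$, supported where $\chi$ varies, that cancels the $Z$ term in (22). The result $v_+$ has data $(\chi q_v,\chi p_v)$ and so lies in $\mathcal B$. It equals $v$ where $\sigma$ varies and vanishes in the far past. Replacing $v$ by $v_+$ and moving $\sigma$ into the far past shows that the difference is zero. $\square$

## 6 Examples

### 6.1 Maxwell theory

Take $S=-\frac14\int_MF_{ab}F^{ab}$ with its natural boundary condition $n_aF^{ab}=0$. Equations (24) and (10) give

$$\Omega^{tot}_\sigma=\int_M\partial_a\sigma\;\delta A_b\wedge\delta F^{ab},\qquad
\omega^a=\delta A_b\wedge\delta F^{ab}-\tfrac12\partial_b(\delta A^a\wedge\delta A^b).$$

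By Theorem 3(a) with $m=1$,

$$\Omega^{BEF}_\sigma=\Omega^{BB}_\sigma=\Omega^{tot}_\sigma-\frac12\int_\Gamma\partial_a\sigma\,n_b\;\delta A^a\wedge\delta A^b .$$

Consider the pure gauge solutions $u=dt$ and $v=d\lambda$, with $\lambda=r\,g(y)$ near $\Gamma$. For $\sigma=\sigma(t)$ we find $\Omega^{tot}_\sigma(u,v)=0$, while

$$\Omega^{BEF}_\sigma(u,v)=-\frac12\int_\Gamma\dot\sigma\,g$$

for an arbitrary function $g$. So the BEF and Barnich–Brandt forms can agree without being conserved, even for sigmoids that depend on time only.

### 6.2 Higher derivative scalar

The conjecture of [9] was formulated for $Q=\Box^2-\Box$. We take $M=\mathbb R\times[0,\pi]$ with $\Box=-\partial_t^2+\partial_x^2$, and the action

$$S=-\frac12\int_M\big(\partial_a\phi\,\partial^a\phi+(\Box\phi)^2\big).$$

In terms of $\psi=\Box\phi$ and $\varphi=\phi-\Box\phi$, its natural boundary conditions are

$$\psi=0,\qquad\partial_n\varphi=0 .\tag{25}$$

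These conditions are admissible. The Green form is

$$G=\int_\Gamma\big(\delta\psi\wedge\partial_n\delta\psi-\delta\varphi\wedge\partial_n\delta\varphi\big),$$

and the four boundary functions in it can be chosen freely, which gives (A1). The equation $Q\phi=\rho$ is equivalent to $(\Box-1)\psi=\rho$ and $\Box\varphi=-\rho$. These are a Dirichlet and a Neumann problem, solved by odd and even reflection, which gives (A2).

Consider the solutions $u=1$ and $v=\sin x\,\cos\sqrt2\,t$, for which $\Box v=v$. Their true symplectic product vanishes:

$$\Omega^{tot}_\sigma(u,v)=\int_M\partial_a(v\,\partial^a\sigma)=0 .$$

To compute the BEF form, put $h=[\Box,\sigma]v$. Then $Q(\sigma v)=\Box h$ and $Q\sigma=(\Box-1)\Box\sigma$, and Green's identity gives

$$\Omega^{BEF}_\sigma(u,v)=-\frac12\int_M\big(\Box h-v\,(\Box-1)\Box\sigma\big)=-\frac12\int_\Gamma\big(\partial_nh+\Box\sigma\,\partial_nv\big).$$

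On $\Gamma$ we have $v=\partial_n^2v=0$, so

$$\partial_nh=(\Box\sigma+2\partial_n^2\sigma)\,\partial_nv-2\dot\sigma\,\partial_n\dot v .$$

The terms with time derivatives of $\sigma$ combine into a total derivative. Since $\partial_nv=-\cos\sqrt2\,t$ at both ends, we obtain

$$\Omega^{BEF}_\sigma(u,v)=2\int dt\;\cos(\sqrt2\,t)\,\big(\partial_x^2\sigma(t,0)+\partial_x^2\sigma(t,\pi)\big).\tag{26}$$

The surviving term contains the second normal derivative of the sigmoid, and it can take any real value. No integration by parts along $\Gamma$ removes it. Yet (25) follows from the variational principle, is well posed, and carries a conserved symplectic form. The conjecture of [9] is therefore false.

For this model, (17) gives $q=\partial_r\delta\phi$ and $p=\partial_r^2\delta\phi$. By Theorem 3, the admissible conditions with a conserved BEF form are those consisting of $\delta\phi=0$ and a pointwise relation between $q$ and $p$.

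### 6.3 Infinite-derivative scalar

Let $Q=P(\partial)+V''(\phi)$ with $P$ an even polynomial. For $u=e^{\zeta_1\cdot x}$ and $v=e^{\zeta_2\cdot x}$, equation (10) gives

$$\omega^a(u,v)=-uv\int_0^1ds\;\frac{\partial P}{\partial\zeta_a}\big((1-s)\zeta_2-s\zeta_1\big).\tag{27}$$

For $P=(\zeta^2)^2-\zeta^2$, this becomes

$$\omega^a=\delta\phi\wedge\partial^a\delta\phi-\delta\phi\wedge\Box\partial^a\delta\phi+\tfrac23\,\partial_b\delta\phi\wedge\partial^b\partial^a\delta\phi+\tfrac13\,\partial^a\delta\phi\wedge\Box\delta\phi,$$

in agreement with [9]. The fractions come from $4\int_0^1s(1-s)^2\,ds=\frac13$.

If $P$ is any even entire function, its Taylor polynomials and their gradients converge locally uniformly. On exponentials, the Barnich–Brandt currents of the truncated theories therefore converge to (27). This includes the form factor $e^{-\ell^2\Box}$ of the $p$-adic string, which does not have finite range.

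## 7 Conclusion and outlook

We have shown that the Barnich–Brandt current and surface charge are integrals of the kinetic operator over segments and triangles. This extends both to non-local theories of finite range, and it makes precise the sense in which the BEF form completes the Barnich–Brandt construction.

With a spatial boundary, the second order result of [9] is the case $m=1$ of Theorem 3. Under the hypotheses of that theorem, the bulk BEF form is conserved only for a narrow class of boundary conditions, and there it agrees with both the Barnich–Brandt and the covariant phase space forms. Other boundary conditions can be fully consistent, as Section 6.2 shows. For them the Hessian of the full action supplies the missing corner term.

Several questions remain open.

- The necessity statements in Theorem 3 assume a definite leading normal symbol. Gauge theories are covered by Theorems 1, 2, 3(a) and 4(a)–(c), but we have not classified their boundary conditions.
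- The vertices of string field theory do not have finite range. Extending (8) and (12) to them beyond the exponential formula (27) requires a suitable class of fields and sigmoids.
- We have not addressed non-degeneracy. It would be interesting to combine (24) with the Poisson bracket of [6], and to apply (12) to black hole charges in non-local gravity.
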